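\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\loc}{\text{loc}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{{\cal M}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf $N$-Laplacian problems beyond the Trudinger-Moser growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in dimensions $N \ge 4$ the Trudinger-Moser growth is not a threshold for the solvability of $- \Delta_N\, u = \lambda f(u)$. In a ball, and in every bounded domain with a certain $O(2)$-symmetry, the Dirichlet problem has infinitely many bounded solutions for all $\lambda > 0$ and all odd $f$ satisfying the Ambrosetti-Rabinowitz condition. No upper bound on $f$ is assumed. In $\R^N$ we obtain a Berestycki-Lions theorem with no hypothesis at infinity, under a condition that is necessary and sufficient. When $f$ has a strong absorption term, this gives solutions in every bounded domain for large $\lambda$. The proofs rest on an $L^\infty$-estimate for equivariant functions in $W^{1,N}$.
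\end{abstract}

\section{Introduction and main results}

For semilinear and quasilinear Dirichlet problems in convex domains, the limiting exponent of the Sobolev imbedding marks the end of the variational existence theory. Let $\Omega$ be a bounded domain in $\R^N,\, N \ge 2$. When $1 < p < N$, the problem
\[
\left\{\begin{aligned}
- \Delta_p\, u & = |u|^{s-2}\, u && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\]
has infinitely many solutions if $p < s < Np/(N - p)$. If $s > Np/(N - p)$ and $\Omega$ is a ball, the Pohozaev identity shows that it has no nontrivial bounded solution, of one sign or otherwise.

For $p = N$ the role of the Sobolev inequality is taken by the inequality
\begin{equation} \label{1.1}
\sup_{u \in W^{1,N}_0(\Omega),\; \norm[N]{\nabla u} \le 1}\, \int_\Omega e^{\, \alpha_N |u|^{N'}} dx < \infty
\end{equation}
of Trudinger \cite{Tr} and Moser \cite{Mo}, where $N' = N/(N - 1)$ and $\alpha_N$ is a dimensional constant. Accordingly, the problem
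\begin{equation} \label{1.2}
\left\{\begin{aligned}
- \Delta_N\, u & = \lambda\, |u|^{N-2}\, u e^{\, |u|^q} && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega
\end{aligned}\right.
\end{equation}
is called critical when $q = N'$ and supercritical when $q > N'$. In the critical case Adimurthi \cite{Ad} found a positive solution for $\lambda$ between zero and the first eigenvalue, and de Figueiredo et al.\ \cite{dFMR} treated larger $\lambda$ in the plane. Yang and Perera \cite{YP} obtained a nontrivial solution in all dimensions when $\lambda > 0$ is not an eigenvalue of $- \Delta_N$, and finitely many pairs of solutions when $\lambda$ is slightly below a minimax eigenvalue. For infinitely many solutions of critical problems in a disc, see Adimurthi and Yadava \cite{AY} and Pereira \cite{Pe}.

In the supercritical case the energy functional is not finite on $W^{1,N}_0(\Omega)$. Existence results have been obtained when the supercritical part is a small perturbation (Alves and Shen \cite{AS}), when it is switched off at the center of a ball (Ng\^o and Nguyen \cite{NN}), and when $N = 2$ and $q$ is close to $2$ (del Pino et al.\ \cite{dPGM}). There is also an obstruction. If $\Omega$ is a ball, $q > N'$, and $\lambda > 0$ is small, then every nontrivial bounded solution of \eqref{1.2} must be nonradial and sign-changing (see Atkinson and Peletier \cite{AP} for the planar radial problem and Proposition \ref{P4.1} below). By analogy with the case $p < N$, one might expect that there are no such solutions either. We show that the opposite is true when $N \ge 4$, and that no rate of growth prevents existence.

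Write the points of $\R^N = \C^2 \times \R^{N-4}$ as $x = (z,y)$ with $z = (z_1,z_2)$, and let $G \cong O(2)$ be the group generated by the isometries
\begin{equation} \label{1.3}
T_\alpha(z,y) = (e^{i \alpha} z,y), \quad \alpha \in \R, \qquad \sigma(z,y) = (\overline{z},y).
\end{equation}
Examples of $G$-invariant domains are balls, ellipsoids with two pairs of equal semiaxes, and all domains defined by conditions on $|z_1|$, $|z_2|$, and $y$. Consider the problem
\begin{equation} \label{1.4}
\left\{\begin{aligned}
- \Delta_N\, u & = \lambda f(u) && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Throughout the paper $f : \R \to \R$ is continuous and odd, and $F(t) = \int_0^t f(s)\, ds$. Solutions are understood in the weak sense, and no regularity of $\partial \Omega$ is required. Bounded solutions of \eqref{1.4} are in $C^1(\Omega)$ by Tolksdorf \cite{To}. Our first result is the following.

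\begin{theorem} \label{T1.1}
Let $N \ge 4$ and let $\Omega$ be a bounded $G$-invariant domain. Assume that there are $\theta > N$ and $t_0 > 0$ such that
\begin{equation} \label{1.5}
0 < \theta F(t) \le t f(t) \quad \forall t \ge t_0.
\end{equation}
Then for every $\lambda > 0$, problem \eqref{1.4} has a sequence of sign-changing solutions $u_j \in W^{1,N}_0(\Omega) \cap L^\infty(\Omega)$ with $\norm[\infty]{u_j} \to \infty$.
\end{theorem}

Condition \eqref{1.5} restricts $f$ only from below. So Theorem \ref{T1.1} applies to problem \eqref{1.2} for all $q > 0$ and all $\lambda > 0$, eigenvalues included, and also to nonlinearities such as $t \exp(\exp t^2)$.

The solutions are found among the functions that satisfy
\begin{equation} \label{1.6}
u \circ T_\alpha = u \quad \forall \alpha \in \R, \qquad u \circ \sigma = - u,
\end{equation}
which we call equivariant. Symmetry is known to raise the critical growth when all orbits in $\overline{\Omega}$ are infinite (see Hebey and Vaugon \cite{HV}), but an invariant convex domain always contains a fixed point. Symmetries that change the sign were used for critical problems by Fortunato and Jannelli \cite{FJ}. Groups built from a circle action on $\C^2$ and a sign-changing isometry were used for the critical $p$-Laplacian, $p < N$, by Clapp and L\'opez Rios \cite{CR} and Clapp and Vicente-Ben\'itez \cite{CV}, and we borrow the idea of such groups from them. For $p < N$ they do not raise the critical exponent in a ball, since dilations about the center preserve equivariance. What appears to be new is that for $p = N$, where dilations also preserve the $L^\infty$-norm, they remove the critical growth altogether. We will prove that
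\begin{equation} \label{1.7}
\norm[\infty]{u} \le K \norm[N]{\nabla u}
\end{equation}
for all equivariant $u$, with a constant that depends only on $N$.

Next we consider the equation
\begin{equation} \label{1.8}
- \Delta_N\, u = f(u) \quad \text{in } \R^N,
\end{equation}
for which no symmetry assumption has to be made. By a finite energy solution we mean a weak solution $u \in C^1(\R^N)$ that tends to zero at infinity and has $|\nabla u| \in L^N(\R^N)$ and $F(u) \in L^1(\R^N)$. The model for existence results is the theorem of Berestycki and Lions \cite{BL} for the Laplacian, proved in the plane by Berestycki et al.\ \cite{BGK}. Nonradial solutions for the Laplacian were obtained by Bartsch and Willem \cite{BW} and Mederski \cite{Me}; see Teng and Wang \cite{TW} for recent progress. For \eqref{1.8}, do \'O and Medeiros \cite{dOM} obtained ground states under subcritical exponential growth, and at critical growth the known results need an additional condition on the size of $f$ (see, e.g., Masmoudi and Sani \cite{MS}). We prove that for $N \ge 4$ the behavior of $f$ at infinity plays no role in the existence of solutions.

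\begin{theorem} \label{T1.2}
Let $N \ge 4$ and assume that
\begin{equation} \label{1.9}
F(t) < 0 \quad \forall t \in (0,\delta]
\end{equation}
for some $\delta > 0$. Then equation \eqref{1.8} has a nontrivial finite energy solution if and only if $F(\xi) > 0$ for some $\xi > 0$. In that case, for each $n \in \N$ it has a sign-changing finite energy solution $u_n$ with at least $2n$ nodal domains, and $\norm[N]{\nabla u_n} \to \infty$.
\end{theorem}

If the absorption near zero is strong, then these solutions have compact supports. This gives a result for domains without any symmetry.

\begin{theorem} \label{T1.3}
Let $N \ge 4$ and let $\Omega$ be any bounded domain. Assume that $F(\xi) > 0$ for some $\xi > 0$ and that
\begin{equation} \label{1.10}
f(t) \le - c\, t^{\gamma - 1} \quad \forall t \in (0,\delta]
\end{equation}
for some $c, \delta > 0$ and $\gamma \in (1,N)$. Then for each $k \in \N$ there exists $\Lambda_k > 0$ such that for all $\lambda \ge \Lambda_k$, problem \eqref{1.4} has $k$ bounded sign-changing solutions with distinct values of $\norm[N]{\nabla u}$.
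\end{theorem}

For example, Theorem \ref{T1.3} applies to $f(t) = |t|^{N-2}\, t e^{\, |t|^q} - \mu t$ for all $q, \mu > 0$.

Estimate \eqref{1.7} also carries over to higher order problems, whose critical growth is given by the inequality of Adams \cite{Ada}. For the polyharmonic operators in the conformal dimension the restriction $N \ge 4$ excludes only the planar Laplacian.

\begin{theorem} \label{T1.4}
Let $m \ge 2$, let $\Omega$ be a bounded $G$-invariant domain in $\R^{2m}$, and assume that \eqref{1.5} holds with $\theta > 2$. Then for every $\lambda > 0$, the equation $(- \Delta)^m\, u = \lambda f(u)$ has a sequence of sign-changing solutions $u_j \in H^m_0(\Omega) \cap L^\infty(\Omega)$ with $\norm[\infty]{u_j} \to \infty$.
\end{theorem}

We end the introduction with two limitations. The method needs $N \ge 4$, and we prove no existence result in dimensions two and three. In addition, the nonlinearity in \eqref{1.2} does not satisfy \eqref{1.10}, so our results on that problem are confined to $G$-invariant domains. We do not know whether the supercritical problem \eqref{1.2} is solvable for all $\lambda > 0$ in every bounded domain when $N \ge 3$.

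\section{An $L^\infty$-estimate for equivariant functions}

In this section we prove \eqref{1.7} in the local form that will be needed for Theorem \ref{T1.2}. Let $N \ge 4$. For $x = (z,y)$ with $r = |z| > 0$, set
\[
A(x) = \set{(z',y') : r/2 < |z'| < 2r,\; |y' - y| < r}.
\]
When $N = 4$ the variable $y$ is absent and conditions on it are to be ignored.

\begin{theorem} \label{T2.1}
There is a constant $K = K(N)$ with the following property. Every equivariant $u \in W^{1,N}_\loc(\R^N)$ with $|\nabla u| \in L^N(\R^N)$ has a continuous representative, which vanishes on $\set{z = 0}$ and tends to zero at infinity. For all $x = (z,y)$ with $r = |z| > 0$, it satisfies
\begin{gather}
\label{2.1} |u(x)| \le K \norm[L^N(A(x))]{\nabla u},\\[5pt]
\label{2.2} |u(x') - u(x)| \le K \left(\frac{|x' - x|}{r}\right)^{1/N} \norm[L^N(A(x))]{\nabla u} \quad \text{if } |x' - x| \le \frac{r}{8}.
\end{gather}
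In particular, \eqref{1.7} holds.
\end{theorem}

\begin{proof}
Dilations and translations in $y$ preserve \eqref{1.6} and the $L^N$-norm of the gradient. So in proving \eqref{2.1} and \eqref{2.2} we may assume that $r = 1$ and $y = 0$. Write $A = A(x)$ and $E = \int_A |\nabla u|^N dx$, and let $C$ denote constants depending only on $N$.

First we show that
\begin{equation} \label{2.3}
\int_{B_\rho(a)} |\nabla u|^N\, dx \le \rho E \quad \forall a \in B_{1/4}(x),\, \rho \in (0,1/4].
\end{equation}
Let $J$ be the least integer with $J \ge 1/\rho$, and let $a_j = T_{2 \pi j/J}\, a$ for $j = 1,\dots,J$. These points are equally spaced on a circle of radius greater than $3/4$, so their mutual distances are at least
\[
\frac{3}{2}\, \sin \frac{\pi}{J} \ge \frac{3}{J} \ge \frac{3 \rho}{1 + \rho} \ge 2 \rho.
\]
Hence the balls $B_\rho(a_j)$ are disjoint. They are contained in $A$, and $|\nabla u|^N$ has the same integral over each of them since $u \circ T_\alpha = u$. This gives \eqref{2.3}.

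Now we argue as in Morrey's Dirichlet growth lemma. Let $u_{a,\rho}$ be the mean of $u$ over $B_\rho(a)$. By the Poincar\'e inequality and \eqref{2.3},
\begin{equation} \label{2.4}
\frac{1}{|B_\rho|} \int_{B_\rho(a)} |u - u_{a,\rho}|\, dx \le C \norm[L^N(B_\rho(a))]{\nabla u} \le C\, (\rho E)^{1/N}.
\end{equation}
Summing over dyadic radii shows that $u(a) := \lim_{\rho \to 0} u_{a,\rho}$ exists for every $a \in B_{1/4}(x)$ and that
\begin{equation} \label{2.5}
|u(a) - u_{a,\rho}| \le C\, (\rho E)^{1/N} \quad \forall \rho \in (0,1/4].
\end{equation}
If $0 < d = |x' - x| \le 1/8$, then $B_d(x') \subset B_{2d}(x)$, so $|u_{x',d} - u_{x,2d}| \le C\, (dE)^{1/N}$ by \eqref{2.4}. Combining this with \eqref{2.5} gives \eqref{2.2}.

Since $\sigma(A) = A$ and $u \circ \sigma = - u$, the mean of $u$ over $A$ is zero. As $A$ is a fixed connected Lipschitz domain, the Poincar\'e inequality gives $\norm[L^N(A)]{u} \le C E^{1/N}$. Hence $|u_{x,1/4}| \le C E^{1/N}$, and \eqref{2.1} follows from \eqref{2.5}.

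Finally we return to general $x$. By \eqref{2.2}, $u$ is continuous on $\set{z \ne 0}$. The measure of $A(x)$ tends to zero with $r$, uniformly in $y$, so \eqref{2.1} shows that $u$ extends continuously by zero to $\set{z = 0}$. Considering the cases $|y| \le 2r$ and $|y| > 2r$, we see that $A(x)$ lies outside the ball of radius $|x|/5$ about the origin. So \eqref{2.1} also gives $u(x) \to 0$ as $|x| \to \infty$.
\end{proof}

\begin{remark}
Neither half of \eqref{1.6} suffices by itself. There are unbounded radial functions in $W^{1,N}_0(B_1)$, and unbounded functions with $u \circ \sigma = - u$.
\end{remark}

We will also use larger groups. For $n \in \N$, let $G_n$ be the compact group consisting of the maps
\[
R_{\alpha,\beta}(z_1,z_2,y) = (e^{i \alpha} z_1,e^{i \beta} z_2,y), \quad \alpha - \beta \in \frac{2 \pi}{n}\, \Z,
\]
and the maps $R_{\alpha,\beta}\, \sigma$. Define a homomorphism $\chi : G_n \to \set{\pm 1}$ by $\chi(R_{\alpha,\beta}) = 1$ and $\chi(R_{\alpha,\beta}\, \sigma) = -1$. We say that $u$ is $n$-equivariant if $u \circ g = \chi(g)\, u$ for all $g \in G_n$. Such a function is equivariant, and $G_1 = G$. An example is
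\[
h_n(x) = \im\, (z_1 \overline{z_2})^n.
\]

\begin{lemma} \label{L2.3}
Let $u$ be as in Theorem \ref{T2.1} and $n$-equivariant. Then $u = 0$ on $\set{h_n = 0}$. If $u \ne 0$, then $u$ has at least $2n$ nodal domains. If $n \ge 16$, then
\begin{equation} \label{2.6}
\norm[\infty]{u} \le K\, (2/n)^{1/N} \norm[N]{\nabla u}.
\end{equation}
\end{lemma}

\begin{proof}
If $h_n(x) = 0$, then we can write $z_1 = |z_1|\, e^{i \alpha}$ and $z_2 = |z_2|\, e^{i \beta}$ with $\alpha - \beta \in (\pi/n)\, \Z$. The element $R_{2 \alpha,2 \beta}\, \sigma$ of $G_n$ fixes $x$, so $u(x) = - u(x) = 0$.

The set $\set{h_n \ne 0}$ has $2n$ components, given by $z_1 z_2 \ne 0$ and $j \pi/n < \arg z_1 - \arg z_2 < (j + 1)\, \pi/n$. The group $G_n$ permutes them transitively, so each contains a nodal domain of $u$ if $u \ne 0$.

Any $x$ can be moved into $\set{h_n = 0}$ by rotating $z_1$ through an angle of at most $\pi/2n$, and this displaces $x$ by at most $2\, |z|/n$. So \eqref{2.6} follows from \eqref{2.2}.
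\end{proof}

Let $dg$ be the Haar probability measure on $G_n$. For $\varphi \in C^\infty_c(\R^N)$, the function
\[
P_n\, \varphi = \int_{G_n} \chi(g)\, \varphi \circ g\; dg
\]
is $n$-equivariant and belongs to $C^\infty_c(\R^N)$. If $\ell$ is a distribution on a $G_n$-invariant open set $U$ and $\ell(\varphi \circ g) = \chi(g)\, \ell(\varphi)$ for all $g$ and $\varphi$, then
\begin{equation} \label{2.7}
\ell(\varphi) = \ell(P_n\, \varphi) \quad \forall \varphi \in C^\infty_c(U).
\end{equation}
This will take the place of the principle of symmetric criticality, since our functionals are not defined on the full Sobolev space.

\section{Variational setting}

We treat Theorems \ref{T1.1} and \ref{T1.4} together. Let $(m,p) = (1,N)$ for the former and $(m,p) = (N/2,2)$ for the latter, so that $\theta > p$ in \eqref{1.5} in both cases. Write $\nabla^m = \Delta^{m/2}$ for even $m$ and $\nabla^m = \nabla \Delta^{(m-1)/2}$ for odd $m$. Let $W$ be the closed subspace of equivariant functions in $W^{m,p}_0(\Omega)$, with the uniformly convex norm $\norm{u} = \norm[p]{\nabla^m u}$. It is infinite dimensional, since it contains $h_1 \psi$ for every $G$-invariant $\psi \in C^\infty_c(\Omega)$. We extend functions in $W$ by zero outside $\Omega$.

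As $mp = N$, the Sobolev imbedding gives $\norm[N]{\nabla u} \le C \norm{u}$. So by Theorem \ref{T2.1} there is a constant $K_1$ such that
\begin{equation} \label{3.1}
\norm[\infty]{u} \le K_1 \norm{u} \quad \forall u \in W.
\end{equation}
Since $f$ is uniformly continuous on bounded intervals, it follows that
\[
\Phi(u) = \frac{1}{p} \norm{u}^p - \lambda \int_\Omega F(u)\, dx
\]
is an even $C^1$-functional on $W$.

\begin{lemma} \label{L3.1}
Every critical point of $\Phi$ is a bounded weak solution of the corresponding equation in $\Omega$.
\end{lemma}

\begin{proof}
Let $u$ be a critical point. Then $f(u)$ is bounded by \eqref{3.1}, so
\[
\ell(\varphi) = \int_\Omega \left[|\nabla^m u|^{p-2}\, \nabla^m u \cdot \nabla^m \varphi - \lambda f(u)\, \varphi\right] dx
\]
is a bounded linear functional on $W^{m,p}_0(\Omega)$. As $u$ is equivariant and $f$ is odd, a change of variables gives $\ell(\varphi \circ g) = \chi(g)\, \ell(\varphi)$ for $g \in G$. By \eqref{2.7}, $\ell(\varphi) = \Phi'(u)\, P_1 \varphi = 0$ for all $\varphi \in C^\infty_c(\Omega)$, and hence $\ell = 0$.
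\end{proof}

In contrast with the critical problem on the full space, there is no threshold for compactness.

\begin{lemma} \label{L3.2}
$\Phi$ satisfies the Palais-Smale condition at every level.
\end{lemma}

\begin{proof}
Suppose that $\Phi(u_j)$ is bounded and $\Phi'(u_j) \to 0$. By \eqref{1.5}, $t f(t) - \theta F(t)$ is bounded from below on $\R$, so
\[
\left(\frac{\theta}{p} - 1\right) \norm{u_j}^p \le \theta\, \Phi(u_j) - \Phi'(u_j)\, u_j + C \le C\, (1 + \norm{u_j}).
\]
Thus $(u_j)$ is bounded in $W$, and a renamed subsequence converges to some $u$ weakly in $W$ and strongly in $L^1(\Omega)$. By \eqref{3.1}, $f(u_j)$ is bounded in $L^\infty(\Omega)$. Since $\norm{\cdot}^p$ is convex,
\[
\frac{1}{p} \norm{u_j}^p - \frac{1}{p} \norm{u}^p \le \Phi'(u_j)\, (u_j - u) + \lambda \int_\Omega f(u_j)\, (u_j - u)\, dx \to 0.
\]
So $\limsup \norm{u_j} \le \norm{u}$, and $u_j \to u$ in $W$ by uniform convexity.
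\end{proof}

\section{Proofs of Theorems \ref{T1.1} and \ref{T1.4}}

We use the following form of the symmetric mountain pass theorem (Rabinowitz \cite[Theorem 9.12]{Ra}). Let $\Phi$ be an even $C^1$-functional on an infinite dimensional Banach space, with $\Phi(0) = 0$, that satisfies the Palais-Smale condition. Assume that $\Phi$ has a positive lower bound on a sphere about the origin in a closed subspace of finite codimension, and that in each finite dimensional subspace $\Phi \le 0$ outside a bounded set. Then $\Phi$ has an unbounded sequence of positive critical values.

\begin{proof}[Proofs of Theorems \ref{T1.1} and \ref{T1.4}]
Divide $\R^N$ into cubes of side $\varepsilon$, and let $X$ be the set of $u \in W$ that have mean zero on every cube. Only finitely many of the cubes meet $\Omega$, so $X$ is a closed subspace of finite codimension. The Poincar\'e inequality on each cube gives
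\[
\norm[1]{u} \le C \varepsilon \norm[1]{\nabla u} \le C' \varepsilon \norm{u} \quad \forall u \in X,
\]
with $C'$ independent of $\varepsilon$. Let $M$ be the maximum of $|f|$ on $[- K_1,K_1]$. If $u \in X$ and $\norm{u} = 1$, then $|F(u)| \le M\, |u|$ by \eqref{3.1}, so
\[
\Phi(u) \ge \frac{1}{p} - \lambda M C' \varepsilon \ge \frac{1}{2p}
\]
when $\varepsilon$ is sufficiently small.

Integrating \eqref{1.5} gives $F(t) \ge a\, |t|^\theta - b$ for all $t$, with some $a, b > 0$. Since $\theta > p$, $\Phi(u) \to - \infty$ as $\norm{u} \to \infty$ in any finite dimensional subspace of $W$.

In view of Lemma \ref{L3.2}, $\Phi$ has critical points $u_j \ne 0$ with $\Phi(u_j) \to + \infty$. They are bounded solutions by Lemma \ref{L3.1}, and they change sign by \eqref{1.6}. Since $\Phi'(u_j)\, u_j = 0$,
\[
\Phi(u_j) = \lambda \int_\Omega \left[\frac{1}{p}\, u_j f(u_j) - F(u_j)\right] dx,
\]
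and therefore $\norm[\infty]{u_j} \to \infty$.
\end{proof}

The next proposition shows that in general the solutions in Theorem \ref{T1.1} cannot be taken to be positive or radial. It is an obstruction of the classical Pohozaev type, and we include the short proof only for completeness.

\begin{proposition} \label{P4.1}
Let $N \ge 2$, $q > N'$, and $\Omega = B_1(0)$. If $\lambda > 0$ is sufficiently small, then problem \eqref{1.2} has no nontrivial bounded solution that is radial or of one sign.
\end{proposition}

\begin{proof}
Let $f(t) = |t|^{N-2}\, t e^{\, |t|^q}$. A nontrivial bounded solution of one sign does not vanish in $\Omega$ by the strong maximum principle, and it is then radial by Kesavan and Pacella \cite{KP}. So let $u$ be a bounded radial solution, and write $u(x) = w(s)$ with $s = - N \log |x|$. Then
\[
- (|w'|^{N-2}\, w')' = \mu\, e^{-s} f(w), \qquad w(0) = 0, \qquad |w'(s)|^{N-1} \le C e^{-s},
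\]
where $\mu = \lambda/N^N$. Let $E = \int_0^\infty |w'|^N ds$. Multiplying the equation by $w$ and by $s w'$ and integrating by parts gives
\begin{equation} \label{4.1}
E = \mu \int_0^\infty e^{-s}\, w f(w)\, ds, \qquad \frac{E}{N'} = \mu \int_0^\infty (s - 1)\, e^{-s} F(w)\, ds.
\end{equation}
Choose $\beta > 1$ and $a < 1$ with $\beta/q < a/N'$. Since $q\, |t|^q F(t)/(t f(t)) \to 1$ as $|t| \to \infty$, there is $t_1$ such that $s F(t) \le (a/N')\, t f(t)$ whenever $|t| \ge t_1$ and $0 \le s \le \beta\, |t|^q$. For all other $t$ and $s \ge 0$ we have $F(t) \le C_1\, |t|^N e^{s/\beta}$, with $C_1 = e^{\, t_1^q}$. Moreover, $|w(s)|^N \le s^{N-1} E$ by the H\"older inequality. So \eqref{4.1} gives
\[
\frac{(1 - a)\, E}{N'} \le C_1\, \mu E \int_0^\infty s^N e^{- (1 - 1/\beta)\, s}\, ds,
\]
which forces $E = 0$ when $\mu$ is small.
\end{proof}

\section{Proof of Theorem \ref{T1.2}}

In this section we assume \eqref{1.9}. We use the scale invariant minimization problem of Berestycki et al.\ \cite{BGK}, restricted to $n$-equivariant functions. Write $F = F^+ - F^-$ with $F^\pm = \max \set{\pm F,0}$. Let $\M_n$ be the set of $n$-equivariant $u \in W^{1,N}_\loc(\R^N) \setminus \set{0}$ such that
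\[
|\nabla u| \in L^N(\R^N), \qquad F(u) \in L^1(\R^N), \qquad \int_{\R^N} F(u)\, dx \ge 0,
\]
and set
\[
E_n := \inf_{u \in \M_n}\, \int_{\R^N} |\nabla u|^N\, dx.
\]
We always take the continuous representative given by Theorem \ref{T2.1}.

\begin{lemma} \label{L5.1}
If $F(\xi) > 0$ for some $\xi > 0$, then $\M_n \ne \emptyset$. Every $u \in \M_n$ satisfies $\int_{\R^N} F^+(u)\, dx > 0$ and $\norm[\infty]{u} > \delta$, and
\begin{equation} \label{5.1}
E_n \ge \frac{n}{2} \left(\frac{\delta}{K}\right)^N \quad \forall n \ge 16.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_k$ be the function $k\, h_n(x)\, (1 - |x|)^+$ truncated at the levels $\pm \xi$. It is Lipschitz, $n$-equivariant, and supported in $\overline{B_1}$. Since $F$ is even and $h_n \ne 0$ a.e., $\int_{\R^N} F(w_k)\, dx \to F(\xi)\, |B_1| > 0$ as $k \to \infty$. So $w_k \in \M_n$ for large $k$.

Any $u \in \M_n$ is continuous, nonzero, and tends to zero at infinity. Hence $0 < |u| < \delta$ on a nonempty open set, and
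\[
\int_{\R^N} F^+(u)\, dx \ge \int_{\R^N} F^-(u)\, dx > 0
\]
by \eqref{1.9}. This implies that $\norm[\infty]{u} > \delta$, and \eqref{5.1} follows from \eqref{2.6}.
\end{proof}

The following lemma confines the set on which $F(u)$ can be positive. It replaces both the growth condition and the radial compactness in the usual argument.

\begin{lemma} \label{L5.2}
For each $\Lambda > 0$ there are $R > 0$ and $L \in \N$ such that, if $u \in \M_n$ satisfies $\norm[N]{\nabla u} \le \Lambda$ and $\int_{\R^N} F^-(u)\, dx \le 1$, then the set $D = \set{|u| \ge \delta}$ is covered by $L$ balls of radius $3R$ with centers in $\set{z = 0}$.
\end{lemma}

\begin{proof}
Let $x = (z,y) \in D$, and note that $z \ne 0$. Since $u(tz,y) \to 0$ as $t \to \infty$, there is a point $x' = (z',y)$ with $r' = |z'| \ge |z|$ and $|u(x')| = \delta/2$. Set $\kappa = \min \set{1/8,(\delta/4K \Lambda)^N}$. By \eqref{2.2}, $\delta/4 \le |u| \le 3 \delta/4$ on $B_{\kappa r'}(x')$, so
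\[
1 \ge \int_{\R^N} F^-(u)\, dx \ge |B_1|\, (\kappa r')^N \min_{[\delta/4,\, 3 \delta/4]} F^-.
\]
The minimum is positive by \eqref{1.9}. Hence $|z| \le R$ on $D$, where $R$ depends only on $N$, $F$, $\delta$, and $\Lambda$. This completes the proof when $N = 4$.

Let $N \ge 5$, and let $x^i = (z^i,y^i)$, $i = 1,\dots,l$, be points of $D$ with $|y^i - y^{i'}| \ge 2R$ for $i \ne i'$. The sets $A(x^i)$ are disjoint, and by \eqref{2.1} the integral of $|\nabla u|^N$ over each of them is at least $(\delta/K)^N$. So $l \le (K \Lambda/\delta)^N$. If the family is maximal, then every $(z,y) \in D$ has $|y - y^i| < 2R$ for some $i$, and hence lies in $B_{3R}((0,y^i))$.
\end{proof}

\begin{lemma} \label{L5.3}
If $\M_n \ne \emptyset$, then $E_n$ is attained.
\end{lemma}

\begin{proof}
Let $(u_j)$ be a minimizing sequence. Dilations preserve $\M_n$ and $\norm[N]{\nabla u}$, so by Lemma \ref{L5.1} we may assume that
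\begin{equation} \label{5.2}
\int_{\R^N} F^+(u_j)\, dx = 1, \qquad \int_{\R^N} F^-(u_j)\, dx \le 1.
\end{equation}
Apply Lemma \ref{L5.2}, pass to a subsequence, and merge the balls whose centers stay at a bounded distance from each other. This gives $R' > 0$ and points $a^1_j,\dots,a^l_j \in \set{z = 0}$ such that
\[
\set{|u_j| \ge \delta} \subset \bigcup_{i=1}^l B_{R'}(a^i_j), \qquad |a^i_j - a^{i'}_j| \to \infty \quad \text{for } i \ne i'.
\]
The translates $u_j(\cdot + a^i_j)$ are $n$-equivariant, and they are uniformly bounded by \eqref{1.7}. For a further subsequence they converge, a.e.\ and weakly in $W^{1,N}_\loc(\R^N)$, to $n$-equivariant functions $v_i$ with $\norm[N]{\nabla v_i}^N \le E_n$.

Fix $\rho \ge R'$. For large $j$ the balls $B_\rho(a^i_j)$ are disjoint, and $F^+(u_j) = 0$ outside their union. So \eqref{5.2} and the dominated convergence theorem give
\[
\sum_{i=1}^l \int_{B_\rho(0)} F^+(v_i)\, dx = 1, \qquad \sum_{i=1}^l \int_{B_\rho(0)} F^-(v_i)\, dx \le 1.
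\]
Letting $\rho \to \infty$ shows that each $F(v_i)$ is integrable, and that for at least one $i$,
\[
\int_{\R^N} F^+(v_i)\, dx > 0, \qquad \int_{\R^N} F^+(v_i)\, dx \ge \int_{\R^N} F^-(v_i)\, dx.
\]
This $v_i$ belongs to $\M_n$ and is a minimizer.
\end{proof}

We can now complete the proof of Theorem \ref{T1.2}.

\begin{proof}[Proof of Theorem \ref{T1.2}]
Suppose that $F(\xi) > 0$ for some $\xi > 0$, and let $v$ be a minimizer for $E_n$. For $\varphi \in C^\infty_c(\R^N)$, set
\[
a(\varphi) = \int_{\R^N} |\nabla v|^{N-2}\, \nabla v \cdot \nabla \varphi\, dx, \qquad b(\varphi) = \int_{\R^N} f(v)\, \varphi\, dx.
\]
Both distributions satisfy \eqref{2.7}. The range of $|v|$ contains $(0,\delta]$ and $F(\delta) < 0$, so the continuous function $f(v)$ is not identically zero. Hence $b(\varphi_0) > 0$ for some $n$-equivariant $\varphi_0$.

If $\varphi$ is $n$-equivariant and $b(\varphi) > 0$, then $v + t \varphi \in \M_n$ for small $t > 0$, and so $a(\varphi) \ge 0$. Applying this to $\varphi_0 + s \psi$ for all $s \in \R$ shows that $a(\psi) = 0$ whenever $\psi$ is $n$-equivariant and $b(\psi) = 0$. So there is $\tau \ge 0$ such that $a = \tau b$ on $n$-equivariant test functions, and then on all test functions by \eqref{2.7}. That is,
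\[
- \Delta_N\, v = \tau f(v) \quad \text{in } \R^N.
\]
If $\tau = 0$, then testing with the compactly supported functions $(\pm v - \varepsilon)^+$, $\varepsilon > 0$, gives $v = 0$, which is impossible. So $\tau > 0$, and $u_n(x) = v(\tau^{-1/N} x)$ is a bounded weak solution of \eqref{1.8}. It is of class $C^1$ by \cite{To} and tends to zero at infinity by Theorem \ref{T2.1}, so it is a finite energy solution. It changes sign, it has at least $2n$ nodal domains by Lemma \ref{L2.3}, and $\norm[N]{\nabla u_n}^N = E_n \to \infty$ by \eqref{5.1}.

Conversely, suppose that $F \le 0$ on $\R$, and let $u$ be any finite energy solution. By the Pucci-Serrin identity for $C^1$-solutions (Degiovanni et al.\ \cite{DMS}),
\[
\int_{\R^N} \left[|\nabla u|^{N-2}\, \nabla u \cdot (Dh\, \nabla u) - \left(\frac{1}{N}\, |\nabla u|^N - F(u)\right) \divg h\right] dx = 0
\]
for all $h \in C^1_c(\R^N,\R^N)$. Take $h(x) = \eta(x/\rho)\, x$, where $\eta \in C^\infty_c(\R^N)$ equals $1$ near the origin, and let $\rho \to \infty$. This gives $\int_{\R^N} F(u)\, dx = 0$, so $F(u) \equiv 0$, and by \eqref{1.9} $|u|$ takes no value in $(0,\delta]$. Since $u$ is continuous and tends to zero at infinity, $u = 0$.
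\end{proof}

\section{Proof of Theorem \ref{T1.3}}

The following lemma is a special case of the compact support principle (see Pucci et al.\ \cite{PSZ}), for which a one-dimensional barrier suffices.

\begin{lemma} \label{L6.1}
If \eqref{1.10} holds, then every finite energy solution of \eqref{1.8} has compact support.
\end{lemma}

\begin{proof}
Let $u$ be such a solution, and choose $R$ so that $|u(x)| \le \delta$ for $|x| \ge R$. Let $\beta = N/(N - \gamma)$, and define $a, d > 0$ by
\[
a^{N - \gamma} \beta^{N-1} (\beta - 1)(N - 1) = c, \qquad a\, d^\beta = \delta.
\]
For a unit vector $e$, the function $w(x) = a \left[(R + d - x \cdot e)^+\right]^\beta$ satisfies $\Delta_N\, w = c\, w^{\gamma - 1}$, and it equals $\delta$ on the boundary of the half-space $H = \set{x \cdot e > R}$. So for $\varepsilon > 0$, the function $\varphi = (u - w - \varepsilon)^+$ on $H$ has compact support in $H$. Where $\varphi > 0$ we have $0 \le w < u \le \delta$, and hence
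\[
\int_H \left(|\nabla u|^{N-2}\, \nabla u - |\nabla w|^{N-2}\, \nabla w\right) \cdot \nabla \varphi\, dx = \int_H \left(f(u) + c\, w^{\gamma - 1}\right) \varphi\, dx \le 0
\]
by \eqref{1.10}. Strict monotonicity gives $\varphi = 0$. Letting $\varepsilon \to 0$, we get $u(x) \le 0$ for $x \cdot e \ge R + d$. The same argument applies to $- u$, and $e$ is arbitrary, so $u = 0$ outside $B_{R+d}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.3}]
Condition \eqref{1.10} implies \eqref{1.9}. By Theorem \ref{T1.2}, equation \eqref{1.8} has sign-changing finite energy solutions $w_1,\dots,w_k$ with distinct values of $\norm[N]{\nabla w_i}$. By Lemma \ref{L6.1}, they are all supported in some ball $B_\rho(0)$. Take a ball $B_r(x_0) \subset \Omega$ and set $\Lambda_k = (\rho/r)^N$. For $\lambda \ge \Lambda_k$, the functions $w_i(\lambda^{1/N} (x - x_0))$ are supported in $B_r(x_0)$ and solve problem \eqref{1.4}. The $L^N$-norms of their gradients are those of the $w_i$.
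\end{proof}

\end{document}
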